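\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{Natural Barriers for Complex Limit Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{abstract}
The persistence problem of Petrovskii, Landis and Ilyashenko asks whether a complex cycle of a polynomial foliation can be continued along a typical path in the parameter space of a family. We give a negative answer for pencils: there can be an open set of parameters that the cycle reaches along no path at all. In an explicit pencil of degree four this happens to a hyperbolic limit cycle and to an identical cycle, and the forbidden set contains a Bers slice. In a second pencil it happens to an ordinary real limit cycle. The proof attaches to a cycle a number of trapped poles of a Riccati equation, which is constant under continuation. The problem for the space of all vector fields of a given degree is not decided here.
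\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's 16th problem concerns the limit cycles of polynomial vector fields in the real plane \cite{I02}. Petrovskii and Landis \cite{PL} attacked it by passing to $\C^2$, where the phase curves become Riemann surfaces, the leaves of a holomorphic foliation with singularities. Their plan was to move each limit cycle along a complex path in the space of equations, until it reaches an equation whose cycles can be counted. Their proof contained an error \cite{LP}. Whether cycles can be moved in this way is known as the \emph{persistence problem} \cite{I02}, \cite{I06}.

\begin{Def}
A complex cycle is a nontrivial free homotopy class of loops on a leaf. It is identical if its holonomy is the identity, and a limit cycle otherwise. It is hyperbolic if the derivative of its holonomy has modulus different from $1$.
\end{Def}

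\noindent Leaves contain no singular points. We often denote a cycle by one of its loops.

\begin{Def}
Let $\gamma_0$ be a cycle of the member $t(0)$ of a family of foliations. A continuation of $\gamma_0$ along a path $t(s)$, $0\le s\le1$, is a continuous family of loops $\gamma_s$, each lying on a leaf of the foliation with parameter $t(s)$. It is a limit continuation if $\gamma_s$ is a limit cycle for a dense set of $s$.
\end{Def}

\noindent In a one-parameter family, a limit cycle becomes identical only at isolated points of its Riemann surface. So its analytic continuation, along any path that is constant on no interval, is a limit continuation.

A hyperbolic cycle can be continued along all short paths. On a long path it may be lost, for instance by shrinking to a singular point. The hope has been that such accidents can be bypassed, so that the cycle continues along a typical path. Ilyashenko \cite{I06} proved this for limit cycles and for identical cycles, under the hypothesis that the leaves admit a suitable simultaneous uniformization. He also proved a local persistence theorem near hyperbolic polycycles \cite{I14}. The analogous statement for heteroclinic points of polynomial automorphisms is a theorem of Buzzard, Hruska and Ilyashenko \cite{BHI}.

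In the opposite direction, Dimitrov \cite{D10}, \cite{D11} showed that multi-fold limit cycles of a near-integrable foliation leave large domains of $\C^2$ as the perturbation tends to zero. The closest earlier result is due to Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG}; see also \cite{AH}. They found Riccati foliations with Fuchsian monodromy for which a holonomy map between two lines has a natural boundary. There the foliation is fixed and the boundary lies on a transversal. Riccati foliations of a ruled surface do not by themselves give a counterexample for limit cycles, which are then just eigenvectors of monodromy matrices.

The word ``typical'' can be read in several ways. Even the weakest reading, a $C^0$-dense set of paths, implies that the parameters reached by the cycle are dense. This leaves three questions about an algebraic family of polynomial foliations.

\smallskip
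\noindent (1) \emph{Does every limit cycle reach a dense set of parameters?}

\smallskip
\noindent (2) \emph{Is this true for an identical cycle that exists on an open set of parameters, if its leaf may be moved freely?}

\smallskip
\noindent (3) \emph{Is it true at least for real limit cycles, the ones that Petrovskii and Landis wanted to move?}

\smallskip
We answer all three in the negative. The method resembles Dimitrov's treatment of multi-fold cycles \cite{D10}. He lifts a cycle to a covering of the base of a fibration, and uses Rouch\'e's theorem to obtain a count of zeros that the cycle would have to violate in order to stay. We count poles of a Riccati equation in place of periodic points. The count then gives an obstruction on a whole open set of parameters. The idea of drawing a boundary from Fuchsian uniformization is taken from \cite{CDFG}.

Our families are pencils of special foliations. We prove nothing about paths that leave the pencil, so the density question for the space of \emph{all} vector fields of a given degree stays open. The examples show that a positive answer there would have to use that the family is complete. This matters for Anosov's conjecture, which predicts in particular that generic foliations have no identical cycles. It is known near the Jouanolou foliations \cite{AD}, \cite{G}, and persistence is the natural way to spread it from there.

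\section{Main Results}

\subsection{Preliminaries}

Put $p(x)=x^3-x$, and let $\F_t$, $t\in\C$, be the foliation defined by the quartic vector field
\begin{equation}\label{field}
\dot x=2y\,p(x),\qquad \dot y=-y^4-(x+t)\,p(x).
\end{equation}
We regard $\F_t$ on the blow-up $M$ of $\CP^2$ at the singular point $[0:1:0]$. Every continuation in $\C^2$ or in $\CP^2$ is then also a continuation in $M$. The coordinate $x$ extends to a fibration $M\to\CP^1$, and the fibres over $0,\pm1,\infty$ are invariant. Over the remaining points, $y$ is a coordinate on the fibre $\CP^1$.

Consider the linear equation
\begin{equation}\label{linear}
(Pu')'+(Q+t)u=0
\end{equation}
and the Riccati equation satisfied by $v=Pu'/u$,
\begin{equation}\label{riccati}
Pv'+v^2+P(Q+t)=0 .
\end{equation}
We need two cases. In each the base $S$ is a sphere with four punctures.

\smallskip
\noindent\emph{Case I.} $P=p(x)$, $Q=x$, the prime is $d/dx$, and $S=\C\setminus\{0,\pm1\}$.

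\smallskip
\noindent\emph{Case II.} $P=2+\cos\vt$, $Q=-\frac14\cos\vt$, the prime is $d/d\vt$, and $S$ is the set of $x=e^{i\vt}$ in $\C\setminus\{0,-2\pm\sqrt3\}$.

\smallskip
\noindent The substitution $v=y^2$ turns \eqref{field} into \eqref{riccati} in Case I. Case II is used for the real example.

Let $\pi:\HH\to S$ be the universal covering by the upper half-plane, with deck group $\Gamma$. Let $V_t$ be the two-dimensional space of solutions of \eqref{linear} on $\HH$. An element $g\in\Gamma$ acts on $V_t$ by $T_gu=u\circ g$. Since $P$ times the Wronskian is constant, $\det T_g=1$. The solutions of \eqref{riccati} on $\HH$ are meromorphic and correspond to the lines in $V_t$. The poles of $v$ are the zeros of $u$, and they are simple. Define
\[
U=\{t\in\C:\ \text{every nonzero }u\in V_t\text{ has at most one zero in }\HH\}.
\]

\subsection{Main Theorems and Statements}

\begin{prop}\label{disc}
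The set $U$ contains a disc centred on the real axis. In Case I it contains a disc centred at $0$.
\end{prop}

A parameter lies in $U$ exactly when the ratio of two independent solutions is injective on $\HH$. Thus $U$ contains the Bers slice of the surface $S$ \cite{B}. We will use only Proposition \ref{disc}. In the next two theorems, $U$ is the set of Case I.

\begin{thm}\label{limit}
For every real $t_0\le-17$, the foliation $\F_{t_0}$ has a hyperbolic limit cycle in $\C^2$ that admits no limit continuation along any path ending in $U$.
\end{thm}

In the parameter $1/t$, this cycle is therefore confined to a bounded set. The eigenvector that describes its leaf does continue analytically. It is the loop that cannot follow.

\begin{thm}\label{identical}
For every $t_0\notin U$, the foliation $\F_{t_0}$ has an identical cycle in $\C^2$ that continues to all nearby leaves and parameters, but admits no continuation along any path ending in $U$.
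\end{thm}

\begin{thm}\label{real}
There is a pencil of real polynomial vector fields $Y_0+tY_1$ with the following property. For some real $t_0$ the field has a hyperbolic limit cycle in $\R^2$, and there is a disc $D\subset\C$, centred on the real axis, such that this cycle admits no continuation in $\C^2$ along any path ending in $D$.
\end{thm}

So there are real equations in the pencil to which the real cycle cannot be carried by any complex detour within the pencil. The pencil is written down in Section \ref{example}.

The three proofs follow one outline. On a leaf, $y^k$ is a solution $v$ of \eqref{riccati}, with $k=2$ or $3$. The leaf is branched with order $k$ over each pole of $v$, so a cycle has a winding number modulo $k$ about the pole. We lift the picture to an annulus or a disc covering $S$. If the winding number differs from its values near the boundary, then the pole cannot escape, and we call it trapped. By Rouch\'e's theorem the number of trapped poles is constant under continuation. For $t\in U$ there are too few poles.

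\section{The Linear Equation on the Universal Covering}

In both cases every puncture is a regular singular point of \eqref{linear} with a double exponent. In Case I the exponent is $0$ at $0,\pm1$ and $1$ at $\infty$. In Case II it is $0$ at $-2\pm\sqrt3$ and $1/2$ at $0,\infty$. So in a local coordinate $z$ centred at a puncture there are two solutions with ratio
\begin{equation}\label{local}
\log z+h_t(z),
\end{equation}
where $h_t(z)$ is holomorphic in $(t,z)$.

\subsection{Parameters with Few Zeros}

We use Nehari's theorem \cite{N}: a locally injective meromorphic function $f$ on $\HH$ whose Schwarzian derivative satisfies $|\{f,\tau\}|\le\frac12(\operatorname{Im}\tau)^{-2}$ is injective. The argument is the classical one behind the Bers embedding.

\begin{proof}[Proof of Proposition \ref{disc}]
Let $f_t$ be the ratio of two independent solutions. Its Schwarzian derivative depends on $t$ only through the term $2t\phi$, where $\phi=dx^2/P$ in Case I and $\phi=d\vt^2/P$ in Case II. The quadratic differential $\phi$ has simple poles at the four punctures, and it spans the space of holomorphic quadratic differentials on $S$ with at most simple poles there.

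Up to a M\"obius transformation, the inverse of $\pi$ also has the form \eqref{local} at each puncture. Hence the Schwarzian derivatives of $f_t$ and $\pi^{-1}$ differ by a quadratic differential with at most simple poles. So there is a unique $t_*$ such that
\[
\{f_t,\tau\}\,d\tau^2=2(t-t_*)\,\pi^*\phi\qquad\text{on }\HH\text{, for all }t.
\]
The function $(\operatorname{Im}\tau)^2|\pi^*\phi/d\tau^2|$ descends to $S$ and tends to zero at the punctures, so it is bounded. By Nehari's theorem, $f_t$ is injective for $t$ near $t_*$. Two zeros of one solution have the same image under $f_t$, so these $t$ belong to $U$.

In Case I the symmetry $x\mapsto-x$ of $S$ replaces $t$ by $-t$, so $t_*=0$. In Case II the reflection $\vt\mapsto\bar\vt$ replaces $t$ by $\bar t$, so $t_*$ is real.
\end{proof}

\begin{lem}\label{cusp}
Let $t$ range over a compact set, and let $W$ be a sufficiently small punctured disc about a puncture. Then each component of $\pi^{-1}(W)$ is simply connected and contains at most one zero of any nonzero $u\in V_t$.
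\end{lem}

\begin{proof}
Each component is the universal covering of $W$. The map $z\mapsto ze^{h_t(z)}$ is injective on a small disc, uniformly in $t$. Therefore \eqref{local} is injective on the component.
\end{proof}

\subsection{Invariant Solutions with Poles}

\begin{lem}\label{floquet}
In Case I, let $t\le-17$ be real. There are a hyperbolic $g\in\Gamma$ and a nonzero $u\in V_t$ such that $T_gu=\mu u$ with $|\mu|>1$, and $u$ has two zeros that are not equivalent under $\langle g\rangle$.
\end{lem}

\begin{proof}
On $(0,1)$ the equation reads $(x(1-x^2)u')'+(-t-x)u=0$, with $x(1-x^2)<2/5$ and $-t-x>16$. The zeros of a solution of $\frac25w''+16w=0$ are at distance $\pi/\sqrt{40}<1/2$. By Sturm's comparison theorem, every real solution has two zeros in $(0,1)$.

Let $u_0\in V_t$ be a lift of the solution that is holomorphic at $x=0$ and equal to $1$ there. Choose disjoint compact discs $K_1,K_2\subset\HH$, each with a zero of $u_0$ in its interior. A loop about $0$ gives $g_0\in\Gamma$ such that $T_{g_0}$ is unipotent, is not the identity, and fixes $u_0$.

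There is $h\in\Gamma$ with $T_hu_0\notin\C u_0$. Indeed, loops about $0,\pm1$ generate $\Gamma$ and act unipotently, so otherwise $u_0$ would be single-valued on $S$. It would then have no logarithmic terms. It would be entire and $O(1/x)$ at infinity, hence zero.

Take a basis of $V_t$ with first vector $u_0$, in which
\[
T_{g_0}=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T_h=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad c\ne0 .
\]
Define $g_n\in\Gamma$ by $g_n=hg_0^n$, so that $T_{g_n}=T_{g_0}^nT_h$. Then
\[
\frac1nT_{g_n}\longrightarrow\begin{pmatrix}c&d\\0&0\end{pmatrix}.
\]
The limit has the simple eigenvalue $c$ with eigenvector $u_0$. So $T_{g_n}$ has an eigenvector $u_n\to u_0$ with eigenvalue $\mu_n\to\infty$. For large $n$ the function $u_n$ has a zero in each of $K_1,K_2$.

Parabolic elements of $\Gamma$ act with trace $\pm2$, so $g_n$ is hyperbolic for large $n$. Only finitely many elements of $\Gamma$ carry a point of $K_1$ into $K_2$. Every nontrivial power of $T_{g_n}$ has trace of modulus at least $|\mu_n|-1$. Hence for large $n$ no power of $g_n$ is among these elements. Take $g=g_n$ and $u=u_n$.
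\end{proof}

\section{Cycles and Trapped Poles}

\subsection{The Index of a Pole}

Fix $k\ge2$ and an element $g\in\Gamma$ that is hyperbolic or the identity. Identify $A=\HH/\langle g\rangle$ with a round annulus centred at $0$ in the first case, and with the unit disc in the second. A loop in $A$ has a \emph{degree} $m$: its lift joins a point $\tau$ to $g^m\tau$. On the annulus we choose the coordinate $\zeta$ so that $m$ is the winding number about $0$. On the disc we put $m=0$.

\begin{Def}
A $k$-loop on $A$ with parameter $t$ is a triple $(v,c,y)$. Here $v$ is a meromorphic solution of \eqref{riccati} on $A$, and $c:\R/\Z\to A$ and $y:\R/\Z\to\CP^1$ are loops with $y^k=v\circ c$.
\end{Def}

\noindent The loop $c$ may pass through poles of $v$. A family of $k$-loops is \emph{continuous} if $t$, $v$, $c$ and $y$ are jointly continuous in all their variables.

\begin{lem}\label{index}
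Each pole $a$ of a $k$-loop has an index $i(a)\in\Z/k\Z$ with the following properties.

\noindent{\em 1.} If $c$ misses $a$, then $i(a)$ is the winding number of $c$ about $a$, modulo $k$.

\noindent{\em 2.} The index is constant when the $k$-loop and the pole vary continuously.
\end{lem}

\begin{proof}
We treat a family $(v_s,c_s,y_s)$ with poles $a(s)$ at once. On the cylinder of pairs $(s,\theta)$, put
\[
F=c_s(\theta)-a(s),\qquad G=F\cdot v_s(c_s(\theta)).
\]
The pole is simple. By Cauchy's formula applied to $1/v_s$, the function $G$ extends to a continuous function with values in $\C^*$ on an open neighbourhood $N$ of $\{F=0\}$. On $N\cap\{F\ne0\}$ we have $G=Fy^k$ and $y\ne0,\infty$.

Over $\{F\ne0\}$ take the covering whose points are the $k$-th roots $\psi$ of $F$. Over $N$ take the covering whose points are the $k$-th roots $\chi$ of $G$. Glue them by $\chi=\psi y$. This gives a principal covering of the cylinder whose group is the group of $k$-th roots of unity. It does not change when $N$ is shrunk. Its monodromy along the circle $s=\text{const}$ is independent of $s$, and we write it as $e^{2\pi i\,i(a)/k}$. Both properties follow.
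\end{proof}

\begin{Def}
A pole $a$ of a $k$-loop of degree $m$ is trapped if $i(a)$ is congruent neither to $0$ nor to $m$ modulo $k$.
\end{Def}

\begin{prop}\label{count}
In a continuous family of $k$-loops over a compact interval $I$, the number of trapped poles is finite and constant.
\end{prop}

\begin{proof}
Let $\mathcal P\subset I\times A$ be the set of pairs $(s,a)$ such that $a$ is a pole of $v_s$. It is closed. Since the poles are simple, Rouch\'e's theorem applied to $1/v_s$ shows that $\mathcal P$ is locally the graph of a continuous function of $s$. By Lemma \ref{index}, the trapped poles form an open and closed subset $\mathcal T$ of $\mathcal P$.

Choose a compact concentric annulus, or disc, $K\subset A$ that contains all the loops $c_s$. The winding number of $c_s$ about a point outside $K$ is $0$ or $m$. Hence $\mathcal T\subset I\times K$, and $\mathcal T$ is compact. The projection $\mathcal T\to I$ is a proper local homeomorphism, so it is a finite covering.
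\end{proof}

\subsection{Lifting a Continuation}

Suppose that a family of foliations of a surface has the following two properties.

\smallskip
\noindent (F1) There is a holomorphic map $x$ from the surface to $\CP^1$ whose fibres over the punctures are invariant.

\smallskip
\noindent (F2) On $x^{-1}(S)$ there is a holomorphic map $y$ to $\CP^1$ such that $(x,y^k)$ sends each leaf with parameter $t$ into the graph of a multivalued solution of \eqref{riccati}.

\smallskip
\noindent The pencil $\F_t$ on $M$ has both, with $k=2$. A $k$-loop $(v,c,y)$ \emph{represents} a loop $\gamma$ on a leaf if $c$ is a lift of $x\circ\gamma$ and the third entry is $y\circ\gamma$.

\begin{lem}\label{lift}
Let $\gamma_s$ be a continuation, and let $\gamma_0$ be represented by a $k$-loop $(v_0,c_0,y_0)$ of degree $m$.

\noindent{\em 1.} If some $\gamma_s$ does not lie over $S$, there is a first such time $s_1>0$, and $x\circ\gamma_s$ converges uniformly to a puncture as $s\uparrow s_1$. This is impossible if $m\ne0$.

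\noindent{\em 2.} As long as the loops lie over $S$, the pair $(v_0,c_0)$ extends to a continuous family of solutions $v_s$ on $\HH$ and loops $c_s$ in $A$, with $v_s\circ g^m=v_s$. If $v_s\circ g=v_s$ for all $s$, then $(v_s,c_s,y\circ\gamma_s)$ is a continuous family of $k$-loops representing $\gamma_s$. This condition is automatic if $m=1$ or if $g$ is the identity.
\end{lem}

\begin{proof}
The set of times at which $\gamma_s$ meets a fibre over a puncture is closed. By (F1), at the first such time the loop lies in that fibre. This gives the convergence. For $s<s_1$ the loop $x\circ\gamma_s$ is freely homotopic in $S$ to $x\circ\gamma_0$. If $m\ne0$, its class is that of the hyperbolic element $g^m$, which has no representative in a small punctured disc.

For the second part, lift the homotopy $x\circ\gamma_s$ to loops $c_s$ in $A$, and then to paths $\tilde c_s$ in $\HH$. These satisfy $\tilde c_s(1)=g^m\tilde c_s(0)$. Let $v_s$ be the solution of \eqref{riccati} with parameter $t(s)$ that takes the value $y(\gamma_s(0))^k$ at $\tilde c_s(0)$. It depends continuously on $s$. By (F2) we have $v_s\circ\tilde c_s=(y\circ\gamma_s)^k$. So the solutions $v_s$ and $v_s\circ g^m$ agree at $\tilde c_s(0)$, and hence everywhere.
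\end{proof}

\section{Cycles That Cannot Be Continued}

In this section we are in Case I and $k=2$. The map $(x,y)\mapsto(x,y^2)$ is a local biholomorphism where $y\neq0,\infty$, and every loop with nonconstant projection to $S$ contains such points. Hence, if the projection lifts to a loop of degree $m$ in $A$, the holonomy is conjugate to a germ of the M\"obius transformation induced by $T_g^{\pm m}$.

By a \emph{lasso} about a pole $a$ we mean a loop that follows a path to a small circle about $a$, goes once around it counterclockwise, and returns along the same path. We choose lassos that avoid all zeros and poles of $v$. The function $v$ has winding number $-1$ along a lasso.

\subsection{Proof of Theorem \ref{limit}}

Take $g$ and $u$ from Lemma \ref{floquet}, with $t=t_0$. The solution $v_0=pu'/u$ descends to the annulus $A$ and has two distinct poles $a_1,a_2$ there. Let $\beta$ be a loop of degree $1$ that avoids the zeros and poles of $v_0$. Let $\delta_1,\delta_2$ be lassos about $a_1,a_2$ with the same base point as $\beta$, and put
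\[
c_0=\beta^2\delta_1\delta_2 .
\]
The winding number of $v_0\circ c_0$ about $0$ is even, so it has a continuous closed square root $y_0$. The $2$-loop $(v_0,c_0,y_0)$ has degree $2$ and represents a loop $\gamma_0\subset\C^2$ on a leaf of $\F_{t_0}$. The multiplier of $\gamma_0$ is $\mu^{\pm4}$, so it is a hyperbolic limit cycle. The winding number of $c_0$ about $a_1$ is odd, so $a_1$ is trapped.

Let $\gamma_s$ be a limit continuation along a path $t(s)$. By Lemma \ref{lift}, the loops stay over $S$, and we get solutions $v_s$ with $v_s\circ g^2=v_s$.

When $\gamma_s$ is a limit cycle, $T_g^2$ is not a scalar on $V_{t(s)}$. Its eigenspaces are then lines, and $T_g$ preserves them. So $v_s\circ g=v_s$ for a dense set of $s$, and by continuity for all $s$. We obtain a continuous family of $2$-loops on $A$.

By Proposition \ref{count}, $v_1$ has a pole in $A$. The corresponding solution in $V_{t(1)}$ vanishes on a whole orbit of $g$. Hence $t(1)\notin U$. \qed

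\subsection{Proof of Theorem \ref{identical}}

Now let $g$ be the identity, so that $A$ is the disc. Since $t_0\notin U$, some solution $v_0$ has two poles $a_1,a_2$. Put $c_0=\delta_1\delta_2$, a product of lassos about them. Again $v_0\circ c_0$ has a closed square root, and we get a loop $\gamma_0\subset\C^2$ on a leaf. Its holonomy is the identity. The same $c_0$ works for all nearby $t$ and $v$, so $\gamma_0$ continues to all nearby parameters and leaves.

Both poles have index $1$ and are trapped. A constant loop traps no pole. By Lemma \ref{lift} and Proposition \ref{count}, $\gamma_0$ is therefore not contractible on its leaf. It is an identical cycle.

Let $\gamma_s$ be any continuation. As long as the loops lie over $S$, the solution $v_s$ has at least two trapped poles.

Suppose that the loops do not always lie over $S$. By Lemma \ref{lift}, at some time the loop $x\circ\gamma_s$ lies in a punctured disc $W$ as in Lemma \ref{cusp}. Then $c_s$ lies in one component of $\pi^{-1}(W)$ and is contractible there. Every pole outside that component has index $0$, and the component contains at most one pole. This is a contradiction.

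So $v_1$ has two poles in $\HH$, and $t(1)\notin U$. \qed

\section{A Real Limit Cycle}\label{example}

We now work in Case II with $k=3$.

\subsection{The Foliation}

Let $(\xi,\eta)$ be coordinates in the plane, with polar coordinates $(r,\theta)$. Put
\[
\vt=2\theta,\qquad \omega=-\vt+4\arctan(r^2-1),\qquad y=\tan\omega .
\]
Since $r^2=\xi^2+\eta^2$, the functions
\[
x=e^{i\vt}=\frac{\xi+i\eta}{\xi-i\eta},\qquad
e^{2i\omega}=x^{-2}\Bigl(\frac{1+i(r^2-1)}{1-i(r^2-1)}\Bigr)^4
\]
are rational. As maps to $\CP^1$, $x$ is holomorphic on $\C^2\setminus\{0\}$, and $y$ is holomorphic wherever $r^2\ne0$. Substituting $v=y^3$ in \eqref{riccati} and multiplying by $\cos^6\omega$ gives the one-form
\[
\Omega_t=3P\sin^2\omega\cos^2\omega\,d\omega+\bigl(\sin^6\omega+P(Q+t)\cos^6\omega\bigr)\,d\vt .
\]
It is rational in $(\xi,\eta)$, affine in $t$, and real for real $t$. Its poles lie on $r^2(1+(r^2-1)^2)=0$, whose only real point is the origin. Clearing denominators and removing common factors, we obtain a pencil of real polynomial vector fields $Y_0+tY_1$ tangent to $\ker\Omega_t$. Let $\G_t$ be the corresponding foliation of $\C^2$, with isolated singularities.

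\begin{lem}\label{properties}
The origin is singular for every $\G_t$. On $\C^2\setminus\{0\}$ the family satisfies {\em (F1)} and {\em (F2)} with $k=3$.
\end{lem}

\begin{proof}
The fibres of $x$ over the punctures are four lines through the origin. On the two lines where $P=0$ we have $\Omega_t=\sin^6\omega\,d\vt$, and $\sin\omega$ does not vanish identically. So they are invariant.

Along the two lines $\xi\pm i\eta=0$, the functions $P$ and $Q+t$ have simple poles, while $\sin^2\omega$ and $\cos^2\omega$ have double poles. Write $\Omega_t=\alpha\,d\vt+\beta\,d(r^2)$. Then $\alpha$ has a pole of order $8$ and $\beta$ a pole of order $5$. So $\Omega_t/\alpha$ is the sum of $d\vt$, which has a logarithmic pole along the line, and a holomorphic form. These lines are invariant too.

This proves (F1), and shows that the origin is singular. Off the four lines the map $(x,y^3)$ is holomorphic. It pulls local first integrals of \eqref{riccati} back to first integrals of $\G_t$, which gives (F2).
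\end{proof}

\subsection{Existence of the Closed Orbit}

\begin{lem}\label{gap}
For some real $t_0>1/4$, equation \eqref{riccati} has a real $2\pi$-periodic solution $v_0(\vt)$ with exactly two poles per period, whose multiplier is positive and different from $1$.
\end{lem}

\begin{proof}
Let $t_1$ be the first Dirichlet eigenvalue of \eqref{linear} on $[0,\pi]$. Since $P\ge1$ and $|Q|\le1/4$, the Rayleigh quotient gives $t_1\ge3/4$. The coefficients are even, so the eigenfunction extends to an odd $2\pi$-periodic solution. It has exactly two zeros per period.

Any two periodic solutions are proportional, by Ince's classical argument \cite[Chapter 7]{MW}. The Fourier coefficients of a periodic solution satisfy
\[
2(t-2n^2)c_n=(n-\tfrac12)^2c_{n-1}+(n+\tfrac12)^2c_{n+1},\qquad n\in\Z .
\]
For two such sequences, $(n+\frac12)^2(c_nd_{n+1}-c_{n+1}d_n)$ is independent of $n$. It tends to zero, because the solutions are analytic. So it vanishes. The coefficients $(n\pm\frac12)^2$ are never zero, so the sequences are proportional.

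Hence at $t_1$ the period map $v(0)\mapsto v(2\pi)$ is a parabolic M\"obius transformation of the real projective line. It has one fixed point and moves all other points in the same direction. By Sturm's theorem, the image of each point moves strictly monotonically with $t$. Take $t_0$ close to $t_1$, on the side where the former fixed point is moved in the opposite direction. Then the period map has two fixed points near the former one, so it is hyperbolic.

Let $v_0$ be one of the two periodic solutions. It is close to the periodic solution at $t_1$, so it also has two poles per period.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Since $Q+t_0>0$ on the real axis, $v_0$ is strictly decreasing between its poles. So there is a continuous strictly decreasing function $\omega_0$ with
\[
\tan^3\omega_0=v_0,\qquad \omega_0(\vt+2\pi)=\omega_0(\vt)-2\pi .
\]
The function $\omega_0(\vt)+\vt$ is periodic, and its oscillation is less than $2\pi$. After adding a multiple of $\pi$ to $\omega_0$, its range lies in $(-\pi,2\pi)$. The function $4\arctan(r^2-1)$ maps $(0,\infty)$ diffeomorphically onto that interval. Therefore
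\[
4\arctan(r^2-1)=\omega_0(2\theta)+2\theta
\]
defines a closed curve $\gamma_0\subset\R^2$ around the origin, on which $\omega=\omega_0(\vt)$.

On the punctured real plane, $(\vt,\omega)$ are local coordinates, and the coefficient of $d\vt$ in $\Omega_{t_0}$ is positive. So $\gamma_0$ contains no singular point and is a closed orbit. It covers the period of $v_0$ twice. By Lemma \ref{gap} it is a hyperbolic limit cycle.

The projection $x\circ\gamma_0$ is the unit circle run twice. This circle has two punctures on each side. It is also the fixed set of a reflection of $S$, so it is a closed geodesic. Let $g\in\Gamma$ be the hyperbolic element given by $x\circ\gamma_0$. Then $\gamma_0$ is represented by a $3$-loop $(v_0,c_0,y_0)$ of degree $1$, where $c_0$ runs once counterclockwise around the core circle of $A$ and $y_0$ is real.

Let $a$ be a pole of $v_0$ on that circle. We compute its index as in the proof of Lemma \ref{index}, following $c_0$ from $a$ back to $a$. The argument of $c_0-a$ increases by $\pi$, so that of its cube root $\psi$ increases by $\pi/3$. The pole is simple, so $y_0$ has opposite signs just after the start and just before the end. Hence $\chi=\psi y_0$ is multiplied by $-e^{i\pi/3}=e^{4\pi i/3}$, and $i(a)=2$. This differs from $0$ and $1$ modulo $3$, so $a$ is trapped.

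Let $\gamma_s$ be any continuation along a path $t(s)$. By Lemmas \ref{properties} and \ref{lift}, it is represented by a continuous family of $3$-loops on $A$. By Proposition \ref{count}, $v_1$ has a pole in $A$, and hence infinitely many poles in $\HH$. So $t(1)\notin U$. The disc $D\subset U$ from Proposition \ref{disc} has the required property.
\end{proof}

\begin{thebibliography}{CDFG}

\bibitem[AD]{AD} A. Alvarez and B. Deroin, \emph{Stabilit\'e structurelle du feuilletage de Jouanolou de degr\'e 2}, Publ. Math. IH\'ES (2025).

\bibitem[AH]{AH} S. Alvarez and N. Hussenot, \emph{Singularities for analytic continuations of holonomy germs of Riccati foliations}, arXiv:1406.0977.

\bibitem[B]{B} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups. I}, Ann. of Math. 91 (1970), 570--600.

\bibitem[BHI]{BHI} G. Buzzard, S. Hruska and Yu. Ilyashenko, \emph{Kupka--Smale theorem for polynomial automorphisms of $\C^2$ and persistence of heteroclinic intersections}, Invent. Math. 161 (2005), 45--89.

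\bibitem[CDFG]{CDFG} G. Calsamiglia, B. Deroin, S. Frankel and A. Guillot, \emph{Singular sets of holonomy maps for algebraic foliations}, J. Eur. Math. Soc. 15 (2013), 1067--1099; arXiv:1005.5094.

\bibitem[D10]{D10} N. Dimitrov, \emph{Rapid evolution of complex limit cycles}, arXiv:1005.1697.

\bibitem[D11]{D11} N. Dimitrov, \emph{An example of rapid evolution of complex limit cycles}, arXiv:1106.2786.

\bibitem[G]{G} S. Gehlawat, \emph{Structural stability of the Jouanolou foliations in every degree}, arXiv:2609.35597.

\bibitem[I02]{I02} Yu. Ilyashenko, \emph{Centennial history of Hilbert's 16th problem}, Bull. Amer. Math. Soc. 39 (2002), 301--354.

\bibitem[I06]{I06} Yu. Ilyashenko, \emph{Persistence theorems and simultaneous uniformization}, Tr. Mat. Inst. Steklova 254 (2006), 196--214.

\bibitem[I14]{I14} Yu. Ilyashenko, \emph{Complex length and persistence of limit cycles in a neighborhood of a hyperbolic polycycle}, Publ. Mat. 58 (2014), extra volume, 279--296.

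\bibitem[LP]{LP} E. M. Landis and I. G. Petrovskii, \emph{Letter to the editors}, Math. USSR-Sb. 2 (1967).

\bibitem[MW]{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, 1966.

\bibitem[N]{N} Z. Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. 55 (1949), 545--551.

\bibitem[PL]{PL} I. G. Petrovskii and E. M. Landis, \emph{On the number of limit cycles of the equation $dy/dx=P(x,y)/Q(x,y)$, where $P$ and $Q$ are polynomials of 2nd degree}, Mat. Sb. 37 (1955), 209--250.

\end{thebibliography}

\end{document}
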